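\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\bG}{\overline{G}}
\newcommand{\eps}{\epsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title[Schottky subgroups and maximal growth]{Schottky subgroups and actions of maximal growth of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F67}

\begin{abstract}
We give a short proof of Chaynikov's theorem: a non-elementary hyperbolic group has a transitive action of maximal growth in which all orbits of all elements are finite. The point stabilizer is a Schottky subgroup whose ping-pong sets occupy an arbitrarily small proportion of every ball.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a finitely generated group acting transitively on a set $X$. The growth function of the action counts the points to which a base point is moved by elements of length at most $n$. Bahturin and Olshanskii \cite{BO} call the growth \emph{maximal} if it is equivalent to the growth of $G$ itself (see section \ref{growth}). They showed that a non-abelian free group can act with maximal growth even though each of its elements has only finite orbits. Chaynikov extended this to hyperbolic groups.

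\begin{thm}[\cite{Cha}, theorem 1.1] \label{main}
Every non-elementary hyperbolic group $G$ has a transitive action of maximal growth in which each $g\in G$ has only finite orbits.
\end{thm}

The purpose of this paper is to give a simpler proof. We obtain the full quantitative form of the result (theorem \ref{burnside} below): the stabilizer is free, and at every radius the growth function of the action is at least $q$ times that of $G$, for any prescribed $q<1$. Torsion in $G$ is allowed.

As in \cite{BO} and \cite{Cha}, we build the stabilizer $H$ by adjoining a power of one element at a time, with summable losses of growth. What changes is the inductive step. In \cite{Cha} it rests on a combination theorem for quasiconvex subgroups, proved with the techniques of \cite{Arzh} and \cite{Olsh}, and on a study of the cosets which merge inside a ball. We use neither. Instead of adjoining $x^t$, we adjoin a suitable element $ux^tv^{-1}$ with $u,v$ in the subgroup already built. This generates the same subgroup, but now the new generator plays ping-pong with all the old ones. Points outside the ping-pong sets lie in different cosets of $H$, so it is enough to keep these sets small. The further results of \cite{Cha} on free products with arbitrary quasiconvex subgroups are not needed, and we do not reprove them.

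The ping-pong argument goes back to Schottky and Klein, and enlarging a ping-pong family step by step is the method of Margulis and Soifer \cite{MS}; see also \cite{GGS}, where the term ``Schottky system'' appears in a related sense. Fundamental domains are linked to the growth of cosets in \cite{GKN} for free groups and in \cite{CGYZ} for hyperbolic groups. The exact form of ping-pong that we need, condition (S2) below, is used in \cite{OTY}, proposition 3.6, to prove quasiconvexity; our lemma \ref{reduce} is close to it in spirit.

\section{Hyperbolic spaces and hyperbolic groups} \label{hyp}

Everything in this section is well known. The properties (H1) and (G1)--(G4) are quoted from the textbooks \cite{BH} (chapters III.H and III.$\Gamma$) and \cite{Ghys} (chapters 2, 7 and 8), and the rest is deduced from them.

\medskip
{\bf Hyperbolic Spaces.} In a geodesic metric space we write $\abs{x-y}$ for the distance, $[x,y]$ for a geodesic, and
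$$(x,y)_z=\tfrac12(\abs{x-z}+\abs{y-z}-\abs{x-y})$$
for the Gromov product. The space is \emph{hyperbolic} if the following holds for some integer $\delta\ge0$.

\smallskip
{\bf (H1)} \emph{If $p\in[z,x]$, $p'\in[z,y]$ and $\abs{z-p}=\abs{z-p'}\le (x,y)_z$, then $\abs{p-p'}\le\delta$.}
\smallskip

The point of $[x,z]$ at distance $(y,z)_x$ from $x$ is at distance $(x,y)_z$ from $z$. Hence (H1), applied at the vertex $x$, gives:

\smallskip
{\bf (H2)} \emph{Every geodesic $[x,y]$ passes within $(x,y)_z+\delta$ of $z$.}

\medskip
{\bf Hyperbolic Groups.} From now on $G$ is a non-elementary hyperbolic group with a fixed finite generating set $S$. That is, $G$ is not virtually cyclic and its Cayley graph is hyperbolic. Let $\abs g$ be the word length, so that $\abs{g-h}=\abs{g^{-1}h}$, and put $(g,h)=(g,h)_e$ and $B_n=\{g\in G\mid \abs g\le n\}$. Let $\bG=G\cup\partial G$, where $\partial G$ is the Gromov boundary.

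\smallskip
{\bf (G1)} \emph{The space $\bG$ is compact and metrizable, and $G$ is a dense set of isolated points. Left multiplication extends to an action of $G$ on $\bG$ by homeomorphisms.}

{\bf (G2)} \emph{Let $g_k,h_k\in G$ and $g_k\to\xi\in\partial G$. Then $h_k\to\xi$ if and only if $(g_k,h_k)\to\infty$.}

{\bf (G3)} \emph{If $x\in G$ has infinite order, then the limits $x^{\pm}=\lim_{n\to\infty}x^{\pm n}$ exist and are distinct points of $\partial G$. There is $K=K(x)$ such that every geodesic with endpoints in $\gen x$ stays within $K$ of $\gen x$.}

{\bf (G4)} \emph{The group $G$ contains a free subgroup of rank two.}
\smallskip

We fix a metric $\rho$ inducing the topology of $\bG$. By (G2), two sequences at bounded word distance have the same limit in $\partial G$ as soon as one of them has one. In particular,
\begin{equation}\label{conj}
gx^{\pm}=(gxg^{-1})^{\pm}\quad\text{for all } g\in G.
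\end{equation}

\begin{lemm}\label{ns}
Let $x\in G$ have infinite order, and let $V,W$ be neighborhoods of $x^+,x^-$ in $\bG$. Then $x^t(\bG\setminus W)\subset V$ for all large $t$.
\end{lemm}

\begin{proof}
We may take $V$ and $W$ closed. By density it then suffices to show that $x^t(G\setminus W)\subset V$ for large $t$. If not, there are $t_k\to\infty$ and $g_k\in G\setminus W$ with $x^{t_k}g_k\notin V$. By (G2), the products $(x^{-t_k},g_k)$ and $(x^{t_k},x^{t_k}g_k)$ are bounded. But their sum equals $\abs{x^{t_k}}$, which tends to infinity.
\end{proof}

\begin{lemm}\label{cosets}
Let $x\in G$ have infinite order.

(i) If $g_1,g_2,\ldots\in G$ and $\inf_k\rho(g_k,g_kx^+)>0$, then $g_k^{-1}g_l\in\gen x$ for some $k\neq l$.

(ii) If $h\in G$ and $hx^+=x^-$, then $hx^-=x^+$.
\end{lemm}

\begin{proof}
(i) Choose $g_k'\in g_k\gen x$ so close to $g_kx^+$ that $\inf_k\rho(g_k,g_k')>0$. The products $(g_k,g_k')$ are bounded by some $R$. Indeed, otherwise along a subsequence we would have $\abs{g_k}\ge(g_k,g_k')\to\infty$ and $g_k\to\xi\in\partial G$, and then $g_k'\to\xi$ by (G2). By (H2) a geodesic $[g_k,g_k']$ passes within $R+\delta$ of $e$, and by (G3) it stays within $K$ of $g_k\gen x$. So all the cosets $g_k\gen x$ meet the finite set $B_{R+\delta+K}$, and two of them coincide.

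(ii) The elements $g_k=x^kh$ tend to $x^+$, while $g_kx^+=x^-$. By (i), $x^m=hx^jh^{-1}$ for some non-zero $m,j$. By (\ref{conj}), $h$ preserves the set $\{x^+,x^-\}$.
\end{proof}

\section{Actions of Maximal Growth}\label{growth}

Let $f(n)=\#B_n$. Every transitive right action of $G$ is isomorphic to the action on the cosets $H\backslash G$ of a subgroup $H$, and its \emph{growth function} is
$$f_{H\backslash G}(n)=\#\{Hg\mid g\in B_n\}\le f(n).$$

\begin{defn}[\cite{BO}, \cite{Cha}]
The action on $H\backslash G$ has maximal growth if there is an integer $C\ge0$ with $f_{H\backslash G}(n+C)\ge f(n)$ for all $n\geq 0$. The subgroup $H$ satisfies the Burnside condition if it contains a positive power of every element of $G$.
\end{defn}

By (G4), $G$ is not amenable, so no sequence of balls is a F\o lner sequence. Since $B_ns\subset B_{n+1}$ for all $s\in S^{\pm1}$, the ratios $f(n+1)/f(n)$ must stay away from $1$. Thus there is $\lambda>1$ such that
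\begin{equation}\label{expand}
f(n+1)\ge\lambda f(n)\quad\text{for all } n\ge0.
\end{equation}

We can now state the quantitative form of theorem \ref{main}.

\begin{thm}[\cite{Cha}, theorem 3.8]\label{burnside}
For every $0<q<1$, the group $G$ has a free subgroup $H$ which satisfies the Burnside condition and the inequality $f_{H\backslash G}(n)\ge qf(n)$ for all $n\ge0$.
\end{thm}

\begin{proof}[Proof of theorem \ref{main}]
Take $H$ as in theorem \ref{burnside} and an integer $C$ with $q\lambda^C\ge1$. By (\ref{expand}), $f_{H\backslash G}(n+C)\ge qf(n+C)\ge f(n)$. For any $g,y\in G$ there is $m>0$ with $yg^my^{-1}\in H$. Then $Hyg^m=Hy$, so the orbit of $Hy$ under $g$ is finite.
\end{proof}

\section{Proof of theorem \ref{burnside}}

We measure a subset $D\subset\bG$ by the proportion of a ball that it can occupy:
$$\mu(D)=\sup_{n\ge0}\frac{\#(D\cap B_n)}{f(n)}.$$
This quantity is monotone and countably subadditive. The only counting we need is the following version of the familiar upper bound for shadows (cf.\ \cite{Coo}).

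\begin{lemm}\label{small}
For every $\eps>0$, each point $\xi\in\partial G$ has a neighborhood $V$ with $\mu(V)\le\eps$.
\end{lemm}

\begin{proof}
Take an integer $r>\delta$ with $\lambda^{\delta-r}\le\eps$. There is a neighborhood $V$ of $\xi$ such that $(g,h)\ge r$ for all $g,h\in V\cap G$, since otherwise two sequences tending to $\xi$ would violate (G2). Taking $g=h$, we see that $V\cap B_n$ is empty for $n<r$.

Fix $h\in V\cap G$ and the vertex $p\in[e,h]$ with $\abs p=r$. If $n\ge r$ and $g\in V\cap B_n$, then by (H1) the vertex of length $r$ on $[e,g]$ is within $\delta$ of $p$, so $\abs{g-p}\le n-r+\delta$. By (\ref{expand}),
$$\#(V\cap B_n)\le f(n-r+\delta)\le\lambda^{\delta-r}f(n)\le\eps f(n).$$
Hence $\mu(V)\le\eps$.
\end{proof}

We will play ping-pong on the metric subspace
$$Y=G\cup\{x^+,x^-\mid x\in G\text{ has infinite order}\}$$
of $(\bG,\rho)$, which is $G$-invariant by (\ref{conj}). Its advantage is that it is countable. So for all but countably many $r$, no point of $Y$ is at distance exactly $r$ from a given center, and the ball of radius $r$ in $Y$ is \emph{clopen}, that is, both closed and open.

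\begin{defn}
A Schottky system is a finite set $A=A^{-1}\subset G$ with $a\ne a^{-1}$ for all $a\in A$, together with clopen subsets $D_a$ of $Y$, $a\in A$, such that

{\bf (S1)} $e\notin D_a$, and $\rho(D_a,D_b)>0$ whenever $a\ne b$;

{\bf (S2)} $a(Y\setminus D_{a^{-1}})=D_a$ for all $a\in A$.

\noindent We put $F_A=Y\setminus\bigcup_{a\in A}D_a$.
\end{defn}

Taking complements, we may write (S2) as $aD_{a^{-1}}=Y\setminus D_a$. In particular, it holds for $a^{-1}$ once it holds for $a$.

\begin{lemm}\label{pingpong}
Let $A$ be a Schottky system and let $h=a_k\cdots a_1$ be a non-empty reduced word in $A$. Then $hF_A\subset D_{a_k}$ and $h\in D_{a_k}$. Consequently, distinct reduced words represent distinct elements, $\gen A$ is free, and $hF_A\cap F_A=\emptyset$ for all $h\in\gen A\setminus\{e\}$.
\end{lemm}

\begin{proof}
The set $F_A$ and the sets $D_b$ with $b\ne a^{-1}$ are disjoint from $D_{a^{-1}}$, so $a$ maps them into $D_a$. Induction on $k$ gives $hF_A\subset D_{a_k}$. As $e\in F_A$, we get $h\in D_{a_k}$ and so $h\ne e$.
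\end{proof}

The next lemma is the main point of the proof. It is here that we need equality in (S2), and not merely inclusion.

\begin{lemm}\label{reduce}
Let $A$ be a Schottky system, and let $x\in G$ have infinite order with $\gen x\cap\gen A=\{e\}$. Then there are $u,v\in\gen A$ such that $ux^+$ and $vx^-$ are distinct points of $F_A$.
\end{lemm}

\begin{proof}
Suppose that the orbit $\gen Ax^+$ misses $F_A$. Starting from $h_0=e$, we can then define $a_k\in A$ and $h_k\in\gen A$ for all $k\ge1$ by the conditions
$$h_{k-1}x^+\in D_{a_k^{-1}},\qquad h_k=a_kh_{k-1}.$$
By (S2), $h_kx^+\notin D_{a_k}$, so $a_{k+1}^{-1}\ne a_k$. Thus the words $h_k=a_k\cdots a_1$ are reduced. By lemma \ref{pingpong}, the elements $h_k$ are pairwise distinct and $h_k\in D_{a_k}$. Hence $h_k$ and $h_kx^+$ lie in different members of the finite family $\{D_a\}$, and (S1) gives $\inf_k\rho(h_k,h_kx^+)>0$. Now lemma \ref{cosets}(i) yields a non-trivial element $h_k^{-1}h_l$ of $\gen x\cap\gen A$, a contradiction.

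So $ux^+\in F_A$ for some $u\in\gen A$. The same argument for $x^{-1}$ gives $v\in\gen A$ with $vx^-\in F_A$.

Suppose that $ux^+=vx^-$. Then $h=v^{-1}u$ maps $x^+$ to $x^-$, so $h\ne e$, and $h^2x^+=x^+$ by lemma \ref{cosets}(ii). Since $\gen A$ is free, $uh^2u^{-1}$ is a non-trivial element of $\gen A$. It fixes the point $ux^+\in F_A$, contrary to lemma \ref{pingpong}.
\end{proof}

\begin{lemm}\label{extend}
Let $A$ be a Schottky system, $x\in G$ and $\eps>0$. Then there is a Schottky system $A'\supset A$, with the same sets $D_b$ for $b\in A$, such that $\gen{A'}$ contains a positive power of $x$ and $\mu(F_A\setminus F_{A'})\le\eps$.
\end{lemm}

\begin{proof}
If $\gen A$ contains a positive power of $x$, in particular if $x$ has finite order, take $A'=A$. Otherwise let $u,v$ be given by lemma \ref{reduce}. The distinct points $ux^+$ and $vx^-$ lie outside the closed subset $Z=\{e\}\cup\bigcup_{b\in A}D_b$ of $Y$. Using lemma \ref{small}, choose clopen balls $V$ and $W$ in $Y$, centered at $ux^+$ and $vx^-$, so small that $V,W,Z$ are at positive distances from one another and $\mu(V\cup W)\le\eps$.

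The sets $u^{-1}V$ and $v^{-1}W$ are neighborhoods of $x^+$ and $x^-$ in $Y$. By lemma \ref{ns}, there is $t>0$ with $x^t(Y\setminus v^{-1}W)\subset u^{-1}V$. In other words, the element $a=ux^tv^{-1}$ maps $Y\setminus W$ into $V$. Since $e\notin V\cup W$, this implies $a\in V$ and $a^{-1}\in W$. As $A\subset Z$ by lemma \ref{pingpong}, the elements $a,a^{-1}$ are distinct and do not belong to $A$. Put
$$A'=A\cup\{a,a^{-1}\},\qquad D_{a^{-1}}=W,\qquad D_a=a(Y\setminus W)\subset V.$$
Both new sets are clopen, (S1) holds by the choice of $V$ and $W$, and (S2) holds by the definition of $D_a$. Finally, $x^t=u^{-1}av\in\gen{A'}$ and $F_A\setminus F_{A'}\subset V\cup W$.
\end{proof}

\begin{proof}[Proof of theorem \ref{burnside}]
List the elements of $G$ as $x_1,x_2,\ldots$ and start with the empty Schottky system $A_0$, for which $F_{A_0}=Y$. Let $A_i$ be obtained from $A_{i-1}$ by lemma \ref{extend} with $x=x_i$ and $\eps=2^{-i}(1-q)$. Put
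$$H=\bigcup_i\gen{A_i},\qquad F=\bigcap_iF_{A_i}.$$
Then $H$ satisfies the Burnside condition, and
$$\mu(Y\setminus F)\le\sum_{i\ge1}\mu(F_{A_{i-1}}\setminus F_{A_i})\le1-q.$$
Every reduced word in $\bigcup_iA_i$ is a word in some $A_i$. So by lemma \ref{pingpong} the group $H$ is free, and $hF\cap F=\emptyset$ for all $h\in H\setminus\{e\}$. The latter means that distinct elements of $F\cap G$ lie in distinct right cosets of $H$. Therefore $f_{H\backslash G}(n)\ge\#(F\cap B_n)\ge qf(n)$ for every $n\ge0$.
\end{proof}

\end{document}
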